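\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Ind}{\textnormal{Ind}}
\newcommand{\cind}{\textnormal{c-Ind}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\ord}{\textnormal{Ord}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\rH}{\textnormal{H}}
\newcommand{\rR}{\textnormal{R}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
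\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}

\begin{document}

\title{Derived right adjoints and ordinary parts for $\textnormal{SL}_2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G = \SL_2(\bbQ_p)$ with $p \geq 5$. Kozio\l{} proved that the derived functors of Vign\'eras' right adjoint of parabolic induction agree with those of Emerton's ordinary parts functor on absolutely irreducible mod $p$ representations of $G$. We give a short proof, by constructing one resolution which computes both. The argument applies to every admissible representation of $\SL_2(F)$, for any prime $p$ and any finite extension $F/\bbQ_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a $p$-adic reductive group, $P = MN$ a parabolic subgroup with opposite $P^-$, and $C$ a field. \textbf{Parabolic induction} $\Ind_P^G$ is an exact functor carrying smooth $C$-representations of $M$ to smooth $C$-representations of $G$, and by work of Vign\'eras \cite[\S 4]{Vig} it has a right adjoint $\cR_P^G$. For complex coefficients, Bernstein's second adjointness theorem expresses this adjoint as a Jacquet functor.

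In characteristic $p$ there are two right adjoints to consider. Besides $\cR_P^G$ we have Emerton's functor $\ord_{P^-}^G$, which is right adjoint to $\Ind_P^G$ between the categories of \emph{locally admissible} representations \cite{Em1}. The two agree on admissible representations \cite[Cor. 4.13]{AHV}. Their derived functors are harder to compare, because $\rR^n\cR_P^G$ is defined using injective smooth representations, and $\rR^n\ord_{P^-}^G$ using injective objects of the locally admissible category. Scherotzke and Schneider \cite{SS} raised the problem of computing $\rR^n\cR_P^G$, and Kozio\l{} \cite{Koz22} gave the first answers. His main theorem is the last assertion of the following statement, which we prove in this note.

\begin{thm*}
Let $F$ be a finite extension of $\bbQ_p$, let $G = \SL_2(F)$ with upper triangular Borel subgroup $B = TN$, and let $C$ be any field of characteristic $p$. For every admissible $G$-representation $\pi$ over $C$ and every $n \geq 0$, there is a natural isomorphism of admissible $T$-representations
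$$\rR^n\ord_{B^-}^G(\pi) \stackrel{\sim}{\longrightarrow} \rR^n\cR_B^G(\pi).$$
In particular, when $F = \bbQ_p$ and $p \geq 5$, this holds for every smooth, absolutely irreducible $\pi$.
\end{thm*}

The idea is as follows. Call a $G$-representation \emph{cofree} if its restriction to $K = \SL_2(\cO_F)$ is a finite direct sum of copies of the regular representation $\cC^\infty(K)$. Every admissible representation embeds in a cofree one, because $G$ is an amalgam of two compact groups (Lemma \ref{embed}). Cofree representations are acyclic for both functors, because both are obtained from the invariants under congruence subgroups by inverting one operator (Lemma \ref{telescope}). A cofree resolution of $\pi$ therefore computes both sides.

Let us compare this with the two earlier proofs known to us. The one in \cite{Koz22} goes through the classification of irreducible representations. It uses their pro-$p$-Iwahori cohomology, several spectral sequences, and a comparison of smooth and locally admissible Ext groups. More recently, Hoff, Meier and Spie\ss{} \cite{HMS} showed, for every reductive group and every admissible $\pi$, that $\rR^n\cR_P^G(\pi)$ is the value of Emerton's explicit $\delta$-functor $\rH^n\ord_{P^-}^G$ \cite{Em2}. Their derived functors are all taken in the smooth category. To deduce Kozio\l's theorem one must add Emerton's conjecture $\rH^n\ord_{B^-}^G \simeq \rR^n\ord_{B^-}^G$, proved for $\GL_2$ by Emerton and Pa\v{s}k\={u}nas \cite{EP} and for $\SL_2$ in \cite[Thm. A.4]{Koz21}. This second route also handles general admissible representations, so our contribution is the proof rather than the generality.

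Our two lemmas have their origin in that second route, but we prove them from scratch and more directly. Lemma \ref{telescope} is a special case of \cite[Thm. B]{HMS}, whose earliest antecedent is due to Barthel and Livn\'e \cite{BL}. In place of the equivariant sheaf on the flag variety used in \cite{HMS}, we only sum functions over cosets. Lemma \ref{embed} is a weak analog of \cite[Thm. 3.4]{EP}, and the idea of gluing along the amalgam comes from there and from \cite{Pas}. Emerton and Pa\v{s}k\={u}nas glue injective envelopes, which requires information about the envelopes of the irreducible representations of $\GL_2(\mathbb{F}_q)$. We allow a larger representation, and a product of two elementary matrices then does the gluing. Finally, the common resolution removes the need for the $\delta$-functor $\rH^n\ord_{B^-}^G$, and for any identification of Hecke actions with the action of $T$.

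Apart from the definitions and general homological algebra, we quote three facts: quotients of admissible representations are admissible (\S \ref{ladm}), $G$ is an amalgam (\S \ref{sec:embed}), and irreducible representations of $\SL_2(\bbQ_p)$ are admissible (\S \ref{irred}). The third is used only for the last sentence of the theorem.

\section{Preparation}

\subsection{}
Let $p$ be any prime and $F/\bbQ_p$ a finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field of size $q$. Put $G := \SL_2(F)$. We write $T$ for the diagonal torus, and $B = TN$ and $B^- = TN^-$ for the upper and lower triangular Borel subgroups. Let $K := \SL_2(\cO)$, and for $m \geq 1$ put
$$K_m := \ker\big(K \to \SL_2(\cO/\varpi^m)\big), \qquad T_m := T \cap K_m.$$
All representations are smooth, with coefficients in a field $C$ of characteristic $p$. Induction is unnormalized, and $\Ext_G$ is taken in the smooth category.

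\subsection{}\label{regular}
For a profinite group $U$, let $\cC^\infty(U)$ be the space of locally constant functions $U \to C$, with $U$ acting by right translation. Evaluation at $1$ gives $\Hom_U(\pi,\cC^\infty(U)) = \Hom_C(\pi,C)$, so $\cC^\infty(U)$ is injective. Its restriction to an open subgroup $U'$ is $\cC^\infty(U')^{\oplus [U:U']}$.

Suppose that $U'$ is pro-$p$ and that $\dim_C \pi^{U'} \leq r < \infty$. Then \emph{$\pi$ embeds in $\cC^\infty(U)^{\oplus r}$}. Indeed, choose $r$ linear forms on $\pi$ which separate the points of $\pi^{U'}$. The kernel of the corresponding map $\pi \to \cC^\infty(U)^{\oplus r}$ has no nonzero $U'$-invariant vector, and is therefore zero.

We say that a $G$-representation $\Omega$ is \textbf{cofree} if $\Omega|_K \cong \cC^\infty(K)^{\oplus r}$ for some finite $r$. Such an $\Omega$ is admissible, and
\begin{equation}\label{acyclic}
\rH^n(K_m,\Omega) = 0 \qquad \textnormal{for all } m, n \geq 1.
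\end{equation}

\subsection{}\label{ladm}
Subquotients of admissible representations of $G$ or $T$ are admissible. This is the standard consequence of the noetherianity of Iwasawa algebras; see \cite[\S 2.2]{Em1}, and \cite[\S 1]{Koh} for arbitrary $C$. A representation is \emph{locally admissible} if it is the union of its admissible subrepresentations, and this union is then directed. Such representations form an abelian category with enough injectives, since the largest locally admissible subrepresentation of an injective smooth representation is injective in it.

As $B \backslash G$ is compact, $\Ind_B^G$ preserves admissibility and local admissibility. The only property of $\ord_{B^-}^G$ we use is that it is right adjoint to $\Ind_B^G$ between the locally admissible categories (\cite[Thm. 4.4.6]{Em1}; see \cite[Cor. 7.3]{Vig} for arbitrary $C$). Equivalently, for locally admissible $\pi$,
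\begin{equation}\label{orddef}
\ord_{B^-}^G(\pi) \textnormal{ is the largest locally admissible subrepresentation of } \cR_B^G(\pi).
\end{equation}
As in \cite{Koz22}, we derive $\ord_{B^-}^G$ in the locally admissible category, and $\cR_B^G$ in the smooth category.

\subsection{}\label{fitting}
Let $V$ be a vector space with an endomorphism $\tau$. Put $V[\tau^{-1}] := V \otimes_{C[\tau]} C[\tau^{\pm 1}]$, and let $\varprojlim_\tau V$ be the kernel of
$$d: \prod_{j \geq 0} V \longrightarrow \prod_{j \geq 0} V, \qquad (v_j)_j \longmapsto (v_j - \tau v_{j+1})_j.$$
\emph{If $V$ is finite-dimensional, then $d$ is surjective, and the map $\varprojlim_\tau V \to V[\tau^{-1}]$ sending $(v_j)_j$ to $v_0 \otimes 1$ is bijective.} By the Fitting decomposition, it suffices to check this when $\tau$ is nilpotent or invertible. In the first case $d$ is unipotent and $V[\tau^{-1}] = 0$. In the second, an equation $d(v) = w$ has exactly one solution for each choice of $v_0$.

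\section{Compact induction vs.\ parabolic induction}

Fix $m \geq 1$, and define
$$P_m := \cind_{K_m}^G(\mathbf{1}), \qquad X_m := \Ind_B^G\big(\cind_{T_m}^T(\mathbf{1})\big) \cong \cind_{T_mN}^G(\mathbf{1}).$$
The isomorphism is transitivity of compact induction, which applies because $B \backslash G$ is compact. By adjunction, every $G$-representation $\pi$ satisfies
\begin{equation}\label{corep}
\Hom_G(P_m,\pi) = \pi^{K_m}, \qquad \Hom_G(X_m,\pi) = \cR_B^G(\pi)^{T_m}.
\end{equation}

\begin{lemma}\label{telescope}
There exists $\tau \in \End_G(P_m)$ such that $X_m \cong \varinjlim\big(P_m \xrightarrow{\ \tau\ } P_m \xrightarrow{\ \tau\ } \cdots\big)$.
\end{lemma}

\begin{proof}
For a closed subgroup $L \subset G$, we realize $\cind_L^G(\mathbf{1})$ as the space $\cS(L)$ of locally constant, right $L$-invariant functions $G \to C$ with compact support modulo $L$. The group $G$ acts by left translation. This commutes with right translation, which we write as $(\rho(x)f)(g) := f(gx)$.

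Let $t := \sm{\varpi}{0}{0}{\varpi^{-1}}$, and for $j \geq 0$ put
$$U_j := t^{-j}K_mt^j = G \cap \begin{pmatrix} 1 + \varpi^m\cO & \varpi^{m-2j}\cO \\ \varpi^{m+2j}\cO & 1 + \varpi^m\cO \end{pmatrix}, \qquad H_j := U_j \cap B, \qquad N_j^- := U_j \cap N^-.$$
The groups $N_j^-$ shrink to $1$. The groups $H_j$ form an increasing sequence of compact open subgroups of $H_\infty := T_mN$, whose union is $H_\infty$. For $j \leq k \leq \infty$ with $j$ finite, define
$$s_{j,k} := \sum_{h \in H_k/H_j} \rho(h) : \cS(H_j) \longrightarrow \cS(H_k).$$
(When $k = \infty$ the sum is locally finite on $G$.) These maps are $G$-equivariant, and $s_{k,l} \circ s_{j,k} = s_{j,l}$.

\medskip
\noindent\textit{Step 1. The maps $s_{j,\infty}$ induce an isomorphism $\varinjlim_j \cS(H_j) \cong \cS(H_\infty) = X_m$.}

Multiplication identifies $N^- \times H_\infty$ with an open subset of $G$, whose left translates cover $G$. Hence $\cS(H_\infty)$ is generated under $G$ by functions $f$ supported on sets $DH_\infty$, with $D \subset N^-$ compact open. Such an $f$ is the image of $f \cdot 1_{DH_0} \in \cS(H_0)$. This proves surjectivity.

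For injectivity, let $f \in \cS(H_j)$ have support $S$, and suppose $s_{j,\infty}f = 0$. The compact set $S^{-1}S \cap H_\infty$ lies in $H_k$ for some finite $k \geq j$. If $g \in S$ and $h \in H_\infty$ satisfy $f(gh) \neq 0$, then $h \in H_k$. Thus $s_{j,k}f$ agrees with $s_{j,\infty}f = 0$ on $S$. Since $s_{j,k}f$ is right $H_k$-invariant and supported in $SH_k$, it is zero.

\medskip
\noindent\textit{Step 2. The subspaces $\cS(U_j) \subset \cS(H_j)$ form a subsystem with the same direct limit.}

Let $j \leq k < \infty$. The factorization $\sm{a}{b}{c}{d} = \sm{d^{-1}}{b}{0}{d}\sm{1}{0}{c/d}{1}$ shows that $U_k = H_kN_k^-$ and $U_j \cap U_k = H_jN_k^-$. Since $H_k \cap U_j = H_j$, the natural map $H_k/H_j \to U_k/(U_j \cap U_k)$ is bijective. Now suppose $f \in \cS(H_j)$ is right $N_k^-$-invariant. Then $f$ is right invariant under $U_j \cap U_k$, and
$$s_{j,k}f = \sum_{u \in U_k/(U_j \cap U_k)} \rho(u)f \ \in\ \cS(U_k).$$
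This applies to every $f \in \cS(U_j)$ for all $k \geq j$, so we have a subsystem. It also applies to any given $f \in \cS(H_j)$ once $k$ is large, because $f$ is locally constant with compact support. So the two limits agree.

\medskip
\noindent\textit{Step 3. We identify the transition maps.}

We have isomorphisms $\rho(t^j): \cS(U_j) \to \cS(U_0) = P_m$, and $s_{j,j+1} = \rho(t^{-j})\,s_{0,1}\,\rho(t^j)$. Under these isomorphisms, each $s_{j,j+1}$ becomes the same endomorphism $\tau := \rho(t)\,s_{0,1}$ of $P_m$.
\end{proof}

Through \eqref{corep}, the endomorphism $\tau$ acts on $\pi^{K_m}$, naturally in $\pi$. We obtain the following known facts (cf.\ \cite[Cor. 4.13]{AHV} and \cite[Lem. 3.2.1]{Em2}).

\begin{cor}\label{degzero}
\hfill
\begin{enumerate}
\item If $\pi$ is admissible, then $\cR_B^G(\pi)$ is admissible and equal to $\ord_{B^-}^G(\pi)$.
\item If $\pi$ is locally admissible, there is a natural isomorphism of vector spaces $\ord_{B^-}^G(\pi)^{T_m} \cong \pi^{K_m}[\tau^{-1}]$.
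\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{telescope} and \eqref{corep} give a natural map
\begin{equation}\label{natural}
\cR_B^G(\pi)^{T_m} \cong \varprojlim\nolimits_\tau \pi^{K_m} \longrightarrow \pi^{K_m}[\tau^{-1}].
\end{equation}
For admissible $\pi$, it is an isomorphism of finite-dimensional spaces by \S \ref{fitting}. As $m$ is arbitrary, $\cR_B^G(\pi)$ is admissible, and (1) follows from \eqref{orddef}.

Now let $\pi$ be locally admissible. If $\sigma \subset \cR_B^G(\pi)$ is an admissible subrepresentation, then the adjoint map $\Ind_B^G(\sigma) \to \pi$ has admissible image $\pi'$, and $\sigma \subset \cR_B^G(\pi')$. Together with (1) and \eqref{orddef}, this shows that $\ord_{B^-}^G(\pi)$ is the directed union of the $\cR_B^G(\pi')$, where $\pi'$ runs over the admissible subrepresentations of $\pi$. Taking the direct limit of the isomorphisms \eqref{natural} for these $\pi'$ gives (2).
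\end{proof}

\section{An embedding lemma}\label{sec:embed}

Let $K' := \sm{1}{0}{0}{\varpi} K \sm{1}{0}{0}{\varpi}^{-1}$. The Iwahori subgroup $I := K \cap K'$ has index $q+1$ in both $K$ and $K'$. By Ihara's theorem \cite[Ch. II, \S 1.4]{Ser}, $G$ is the amalgamated product $K *_I K'$. Thus an action of $G$ on a vector space is the same as a pair of actions of $K$ and $K'$ which agree on $I$.

\begin{lemma}\label{embed}
Every admissible $G$-representation $\pi$ embeds in a cofree $G$-representation.
\end{lemma}

\begin{proof}
By \S \ref{regular}, for large $r$ there are a $K$-equivariant embedding $i: \pi \to \cC^\infty(K)^{\oplus r}$ and a $K'$-equivariant embedding $i': \pi \to \cC^\infty(K')^{\oplus r}$. On restriction to $I$, we may identify both targets with the injective representation $E := \cC^\infty(I)^{\oplus r(q+1)}$. Then $E$ carries actions of $K$ and $K'$ which agree on $I$, and hence so does $E \oplus E$.

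By injectivity, there exist $a, b \in \End_I(E)$ with $a \circ i = i'$ and $b \circ i' = i$. We use the shearing trick familiar from Schanuel's lemma: the $I$-equivariant automorphism
$$u := \begin{pmatrix} 1 & -b \\ 0 & 1 \end{pmatrix}\begin{pmatrix} 1 & 0 \\ a & 1 \end{pmatrix}$$
of $E \oplus E$ satisfies $u(i(v),0) = (0,i'(v))$ for all $v \in \pi$.

Keep the action of $K$ on $E \oplus E$, and let $k' \in K'$ act by $u^{-1}k'u$. Since $u$ commutes with $I$, the two actions still agree on $I$, so they define a $G$-representation $\Omega$. It is smooth and cofree, because $\Omega|_K = \cC^\infty(K)^{\oplus 2r}$. The injection
$$\pi \longrightarrow \Omega, \qquad v \longmapsto (i(v),0) = u^{-1}(0,i'(v))$$
is $K$-equivariant by the first formula and $K'$-equivariant by the second. It is therefore $G$-equivariant.
\end{proof}

The next statement is deduced in the manner of \cite[Cor. 3.8]{EP}.

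\begin{cor}\label{injectives}
If $\fJ$ is injective in the category of locally admissible $G$-representations, then $\rH^n(K_m,\fJ) = 0$ for all $m, n \geq 1$.
\end{cor}

\begin{proof}
A continuous cocycle on $K_m$ with values in $\fJ$ takes finitely many values, so it comes from an admissible subrepresentation $\pi \subset \fJ$. Embed $\pi$ in a cofree $\Omega$. By injectivity, the inclusion $\pi \to \fJ$ factors through $\Omega$, and the class of the cocycle vanishes by \eqref{acyclic}.
\end{proof}

\section{Derived functor calculations}

We treat cofree, admissible and irreducible representations in turn.

\subsection{Cofree representations}

\begin{lemma}\label{vanishing}
If $\Omega$ is cofree, then $\rR^n\cR_B^G(\Omega) = 0$ and $\rR^n\ord_{B^-}^G(\Omega) = 0$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
Let $\Omega \to \fI^\bullet$ and $\Omega \to \fJ^\bullet$ be injective resolutions in the smooth and the locally admissible category, respectively. A complex of smooth $T$-representations is the increasing union of its subcomplexes of $T_m$-invariants. It therefore suffices to show, for each $m$, that $\cR_B^G(\fI^\bullet)^{T_m}$ and $\ord_{B^-}^G(\fJ^\bullet)^{T_m}$ are exact in positive degrees.

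By \eqref{corep}, the first complex has cohomology $\Ext_G^n(X_m,\Omega)$. Lemma \ref{telescope} and the usual presentation of a direct limit give an exact sequence
$$0 \longrightarrow \bigoplus_{j \geq 0} P_m \longrightarrow \bigoplus_{j \geq 0} P_m \longrightarrow X_m \longrightarrow 0.$$
By Shapiro's lemma and \eqref{acyclic}, we have $\Ext_G^n(\bigoplus_j P_m,\Omega) = \prod_j \rH^n(K_m,\Omega) = 0$ for $n \geq 1$. Hence $\Ext_G^n(X_m,\Omega) = 0$ for $n \geq 2$, while $\Ext_G^1(X_m,\Omega)$ is the cokernel of the map $d$ of \S \ref{fitting} for $V = \Omega^{K_m}$. This cokernel is zero because $V$ is finite-dimensional.

By Corollary \ref{degzero}(2), the second complex is $(\fJ^\bullet)^{K_m}[\tau^{-1}]$. By Corollary \ref{injectives}, the complex $(\fJ^\bullet)^{K_m}$ computes $\rH^n(K_m,\Omega)$, so it is exact in positive degrees by \eqref{acyclic}. It remains so after inverting $\tau$, as localization is exact.
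\end{proof}

\subsection{Admissible representations}
We now prove the main assertion of the theorem. View $\rR^\bullet\ord_{B^-}^G$ and $\rR^\bullet\cR_B^G$ as $\delta$-functors from locally admissible $G$-representations to smooth $T$-representations. The first is effaceable, hence universal, so the inclusion \eqref{orddef} extends to a morphism of $\delta$-functors
$$\theta^n: \rR^n\ord_{B^-}^G \longrightarrow \rR^n\cR_B^G.$$
We show by induction on $n$ that, for every admissible $\pi$, the map $\theta^n_\pi$ is an isomorphism of admissible representations. The case $n = 0$ is Corollary \ref{degzero}(1). For $n \geq 1$, Lemma \ref{embed} provides an exact sequence
$$0 \longrightarrow \pi \longrightarrow \Omega \longrightarrow \pi' \longrightarrow 0$$
with $\Omega$ cofree, and $\pi'$ is admissible by \S \ref{ladm}. By Lemma \ref{vanishing}, we obtain a commutative diagram with exact rows
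$$\begin{array}{ccccccc}
\rR^{n-1}\ord_{B^-}^G(\Omega) & \longrightarrow & \rR^{n-1}\ord_{B^-}^G(\pi') & \longrightarrow & \rR^n\ord_{B^-}^G(\pi) & \longrightarrow & 0 \\[2pt]
\big\downarrow & & \big\downarrow & & \big\downarrow & & \\[2pt]
\rR^{n-1}\cR_B^G(\Omega) & \longrightarrow & \rR^{n-1}\cR_B^G(\pi') & \longrightarrow & \rR^n\cR_B^G(\pi) & \longrightarrow & 0.
\end{array}$$
By induction, the first two vertical maps are isomorphisms of admissible representations. Hence so is the third. \qed

\subsection{Irreducible representations}\label{irred}
Finally, let $F = \bbQ_p$ with $p \geq 5$, and let $I_1$ be the pro-$p$ Sylow subgroup of $I$. Over any field $C$ of characteristic $p$, every smooth $G$-representation $\pi$ of finite length satisfies $\dim_C \pi^{I_1} < \infty$. (For a reference in this generality, take degree $0$ in part (i) of the theorem stated in the introduction of \cite{OS}. In \cite{Koz22}, the corresponding input is the classification of irreducible representations.) By \S \ref{regular}, such a $\pi$ embeds $I_1$-equivariantly in some $\cC^\infty(I_1)^{\oplus r}$, so it is admissible. This applies to every absolutely irreducible $\pi$, and proves the last sentence of the theorem. \qed

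\begin{rmk}
The proof did not require the value of either functor on any irreducible representation. For $F = \bbQ_p$ and $p \geq 5$, the values of $\rR^n\ord_{B^-}^G$ are known from \cite[Thm. A.4]{Koz21} and the calculations of Emerton \cite{Em2} and Hauseux \cite{Hau}, and the theorem turns them into the list of \cite[\S 5]{Koz22}. Namely, $\rR^n\cR_B^G(\pi) = 0$ for $n \geq 2$, and
$$\begin{array}{c|cccc}
\pi & \Ind_B^G(\chi) & \textnormal{Steinberg} & \mathbf{1}_G & \textnormal{supersingular} \\ \hline
\cR_B^G(\pi) & \chi & \mathbf{1}_T & 0 & 0 \\
\rR^1\cR_B^G(\pi) & \chi^{-1}\overline{\alpha} & 0 & \overline{\alpha} & 0
\end{array}$$
where $\overline{\alpha}$ sends $\textnormal{diag}(xp^a,x^{-1}p^{-a})$ to $x^2 \bmod p$, for $x \in \bbZ_p^\times$ and $a \in \bbZ$.
\end{rmk}

\end{document}
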